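# A short proof of the canonical representation theorem for synchronous atomic steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical representation theorem of Hayes, Colvin, Meinicke, Winter and Velykis says that every command is a choice between terminating, aborting and taking a first atomic step. We prove it in about a page. One Boolean identity removes the tests from all the binary operators at once, after which each remaining case is a single law. Each iteration needs one use of fixed-point induction. We also identify the side conditions that the original statement leaves implicit and show that they are necessary.

## 1. Previous results and what is new

Theorem 1 of [1] assumes that all commands are built from tests, atomic steps and abort. It states that every command has the form

$$c \;=\; t \;\sqcap\; t';\bot \;\sqcap\; \mathop{\sqcap}_{i\in I} a_i;c_i ,$$

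where $t,t'$ are tests, the $a_i\ne\top$ are atomic steps and the $c_i$ are commands.

The proof in [1] is described only as structural induction over commands, and no cases are given. Later axiomatisations take the representation as an axiom [3, 4]; their consistency with a trace model has been checked in Isabelle (see [3]). Hayes and Meinicke [5] use the representation and compute the synchronisation of two such forms through a sequence of lemmas. I know of no published complete derivation of the theorem.

The nearest written-out proofs concern analogous expansions for regular expressions [6], synchronous Kleene algebra ([7] and [8, Theorem 6.2]) and guarded Kleene algebra with tests [9, Theorem 3.7]. The proofs in [8, 9] define termination and derivative maps and then verify the expansion operator by operator. These results do not cover the present combination of tests, synchronisation, abort and infinite iteration.

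**What is new.** We too show that the operators preserve canonical form, but we never multiply two canonical forms together.

- A direct induction expands nine kinds of cross term for each synchronous operator, moves the tests out of each, and regroups. Here a lemma with a two-line proof replaces these calculations, and also handles sequential composition.
- The iteration cases need no derivatives and no derived iteration laws.
- Sequential composition is not assumed to distribute over choices in its second argument. So the proof also covers the non-conjunctive setting that [1] uses for CCS and CSP.

The identity behind the lemma is a form of the Boole–Shannon expansion. Treating the synchronous operators uniformly follows [2].

Section 3 contains the whole proof. Sections 4 and 5 concern the scope of the theorem and are not used in the proof.

## 2. Setting and statement

We use additive notation, whose order is the reverse of refinement.

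| | choice | conjunction | sequence | magic | nil | abort |
|---|---|---|---|---|---|---|
| in [1] | $\sqcap$ | $\sqcup$ | $x;y$ | $\top$ | nil | $\bot$ |
| here | $+,\ \sum$ | $\wedge$ | $xy$ | $0$ | $1$ | $\Omega$ |

Commands form a complete lattice with join $+$, meet $\wedge$, least element $0$ and greatest element $\Omega$. The letters $s,t$ denote tests, $a,b$ denote steps, and $c,x,y$ denote arbitrary commands.

We use the following laws from Sections 2–4 of [1].

**(L1)** Sequential composition is associative and monotone, with unit $1$. Moreover $(\sum_j x_j)y=\sum_j x_jy$, $\;0y=0$ and $\Omega y=\Omega$.

**(L2)** The tests form a Boolean algebra with join $+$, meet $st$, complement $\bar t$, bottom $0$ and top $1$. The command $0$ is also a step.

**(L3)** Each $\otimes\in\{\wedge,\parallel\}$ is commutative, distributes over non-empty sums, and sends pairs of steps to steps. It satisfies

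$$t(x\otimes y)=tx\otimes ty, \tag{1}$$

$$1\otimes 1=1,\qquad 1\otimes ax=0,\qquad ax\otimes by=(a\otimes b)(x\otimes y). \tag{2}$$

**(L4)** $tx=t\Omega\wedge x$. In particular, $x\mapsto tx$ preserves sums.

Equation (1) and law (L4) are instances of the test interchange axioms of [1]. We read "complete distributive lattice" as including distribution of $\wedge$ over arbitrary sums. Monotonicity is presupposed by the definition of iteration.

The iterations $c^*$ and $c^\omega$ are the least and greatest fixed points of $F(x)=1+cx$, and $c^\infty=c^\omega 0$. By the Knaster–Tarski theorem [10],

$$F(x)\le x\ \Rightarrow\ c^*\le x, \qquad\qquad x\le F(x)\ \Rightarrow\ x\le c^\omega. \tag{3}$$

We call a command

- **built** if it is obtained from tests, steps and $\Omega$ by arbitrary sums, sequential composition, $\wedge$, $\parallel$ and the three iterations;
- **canonical** if it equals $t+t'\Omega+\sum_{i\in I}a_ic_i$ for some tests $t,t'$, steps $a_i$ and commands $c_i$;
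- **basic** if it is $1$, $\Omega$, or $ax$ for a step $a$ and any command $x$.

Summands with $a_i=0$ vanish, so requiring $a_i\neq0$ changes nothing. Note that $0=0\cdot1$ is basic.

Three small instances of the theorem are left open by the axioms printed in [1]. Each is immediate from an axiom that the authors state in later versions.

| | Condition | Immediate from |
|---|---|---|
| **(H1)** | $tax$ is canonical | $ta$ is a step [2] |
| **(H2)** | $\Omega\parallel p$ is canonical for basic $p$ | $\Omega\parallel x=\Omega$ [3, 4] |
| **(H3)** | every sum of tests is a test | the same axiom in [4] |

**Theorem.** *Assume (L1)–(L4). If (H1)–(H3) hold, then every built command is canonical. Conversely, if every command is canonical, then (H1)–(H3) hold.*

Since [1] assumes that every command is built, the first assertion is its Theorem 1. The converse shows that (H1)–(H3) lose no generality: they hold in every algebra in which the conclusion of that theorem is true.

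## 3. Proof

Let $N$ be the set of canonical commands. It contains all tests, all steps and all basic commands. It is closed under sums, by collecting terms using (H3) and (L1). It contains $tp$ for every test $t$ and basic $p$, by definition and (H1). Hence

> $N$ consists exactly of the non-empty sums $\sum_j t_jp_j$ with each $t_j$ a test and each $p_j$ basic.

By (L4) and (L2), $N$ is therefore also closed under $x\mapsto tx$.

Call a map $f$ on commands **local** if $tx=ty$ implies $t\,f(x)=t\,f(y)$ for every test $t$.

**Lemma.** *Let $f$ be local and preserve non-empty sums. If $f(p)\in N$ for every basic $p$, then $f(N)\subseteq N$.*

*Proof.* We have $t(tp)=tp$ and $\bar t(tp)=\bar t\,0$. So locality gives

$$f(tp)\;=\;t\,f(tp)+\bar t\,f(tp)\;=\;t\,f(p)+\bar t\,f(0)\;\in\;N .$$

Now take sums. ∎

It remains to show that $N$ is closed under the other operators.

**Sequential composition.** Fix $y\in N$. The map $x\mapsto xy$ preserves sums, and it is local by associativity. Its values on basic commands are

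$$1y=y,\qquad \Omega y=\Omega,\qquad (ax)y=a(xy).$$

These lie in $N$, so the lemma applies.

**Conjunction and parallel.** In each argument, $\otimes$ preserves non-empty sums and is local by (1). Let $p,q$ be basic. If neither is $\Omega$, then $p\otimes q$ is basic by (2). Otherwise $p\otimes q\in N$ by $\Omega\wedge x=x$ or by (H2).

Applying the lemma in the first argument gives $x\otimes q\in N$ for all $x\in N$ and basic $q$. Applying it in the second gives $x\otimes y\in N$ for all $x,y\in N$.

**Iteration.** Let $c=t+t'\Omega+\sum_i a_ic_i$. By (L1),

$$F(x)=1+cx=G(x)+tx,\qquad\text{where}\quad G(x)=1+t'\Omega+\sum_i a_i(c_ix).$$

The map $G$ is monotone, and $G(x)$ is canonical for *every* command $x$.

Put $n=G(c^*)$. Then $n\le F(c^*)=c^*$, so $F(n)=G(n)+tn\le n$. By (3), $c^*\le n$. Thus

$$c^*=G(c^*)\in N .$$

Next, $t\Omega=t(t\Omega)\le F(t\Omega)$, so $t\Omega\le c^\omega$ by (3). Therefore $c^\omega=G(c^\omega)+tc^\omega\le G(c^\omega)+t\Omega\le c^\omega$. Thus

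$$c^\omega=G(c^\omega)+t\Omega\in N .$$

Finally, $c^\infty=c^\omega0\in N$ by the sequential case. So every built command is canonical.

**Converse.** If every command is canonical, then (H1) and (H2) are immediate. Let $x=t+t'\Omega+\sum_i a_ic_i$ be a sum of tests. Then $x\le1$, so $x=x\wedge1=t+t'$ by (L3) and (L4). This is (H3). ∎

## 4. Other readings of the language

**Finite choice.** If the language has only binary choice, read "sum" as "finite sum" throughout, including in the definition of canonical. The same proof then gives a finite index set $I$. It needs neither (H3) nor infinite distributivity.

**Weak conjunction.** This operator, written $\Cap$, is introduced in [1] after the theorem. As axiomatised in [3, 4], it satisfies (L3) and $\Omega\Cap x=\Omega$. So the argument for $\otimes$ covers it too.

**General recursion and infinite conjunction.** These need infinitary laws, as Example 2 below shows. The following suffice.

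**Corollary.** *Assume (L1)–(L4) and (H1)–(H3). Suppose also that the lattice is completely distributive and that, for non-empty families, $\bigwedge_j a_j$ is a step and $\bigwedge_j a_jx_j=(\bigwedge_j a_j)(\bigwedge_j x_j)$. Then built commands remain canonical when arbitrary conjunctions and least and greatest fixed points are added to the language.*

*Proof.* We first show that $N$ is closed under meets. The empty meet is $\Omega$. By complete distributivity and (L4), it suffices to consider

$$\bigwedge_j t_jp_j=y\wedge\bigwedge_j p_j,\qquad\text{where } y=\bigwedge_j t_j\Omega .$$

The meet of the $p_j$ is basic: discard each $\Omega$, merge the terms $a_jx_j$ into one, and use $1\wedge ax=0$.

Let $s$ be the complement of the test $\sum_j\bar t_j$. Since $s\le t_j$ for all $j$, we have $s\Omega\le y$. Also $\bar s y=\sum_j\bar t_jy=0$, so $y=sy\le s\Omega$. Hence $y=s\Omega$, and the displayed meet lies in $N$.

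The least and greatest fixed points of a monotone map are reached by transfinite iteration from $0$ and $\Omega$, taking sums and meets at limits. They therefore lie in $N$ whenever the map preserves $N$. Induction on terms, with free variables ranging over $N$, completes the proof. ∎

## 5. The side conditions cannot simply be omitted

For a set $S$, let $D(S)$ be the power set of $S\cup\{\checkmark\}$ with a new top element $\Omega$ added. Put $1=\{\checkmark\}$. For $X\subseteq S$, define

$$Xy=X,\qquad (1+X)y=y+X,\qquad \Omega y=\Omega .$$

Take $0,1$ as the tests and any Boolean algebra of subsets of $S$ as the steps. Let $\parallel$ be $\wedge$, with unit $\Omega$. The axioms of [1, Sections 2–4] hold. In particular, the interchange axioms for steps are immediate from $ax=a$, and $a^\infty=a$.

**Example 1: (H1).** Let $S$ be a singleton. In $D(S)\times D(S)$, take all four pairs of tests, but only the steps $(0,0)$ and $(S,S)$. The axioms still hold. Every command is built, because the diagonal commands are and $(x,y)=(1,0)(x,x)+(0,1)(y,y)$.

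However, $(1,0)(S,S)=(S,0)$ is not canonical, because no non-zero command $t$, $t\Omega$ or $ax$ lies below it. So Theorem 1 of [1] does not follow from its printed axioms alone.

**Example 2: infinite conjunction and recursion.** Let $S=\mathbb N\cup\{\infty\}$. Take as steps the finite subsets of $\mathbb N$ and their complements in $S$. Conditions (H1)–(H3) hold. The command $\{\infty\}$ is a meet of steps, but it is not canonical because it contains no non-zero step.

For recursion, redefine $\parallel$ by making $\Omega$ absorbing and setting

$$(s+X)\parallel(t+Y)=st+\{m+n: m\in X,\ n\in Y\}.$$

Then (L1)–(L4) and (H1)–(H3) still hold, and $\{\infty\}$ is the greatest fixed point of $x\mapsto(x\wedge S)\parallel\{2\}$.

**Example 3: (H2).** Take the six-element lattice $0<1<u,z<u+z<\Omega$, with $u$ and $z$ incomparable. The tests are $0$ and $1$, and the only step is $0$.

Define $xy=x$ if $x\in\{0,\Omega\}$. For other $x$, define $xy=y$ if $y\in\{0,\Omega\}$, and $xy=x+y$ otherwise.

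On $\{1,u,z,\Omega\}$, let $\parallel$ be idempotent with unit $u$, and let every other product of distinct elements be $z$. This is a monotone semilattice operation on the join-irreducible elements, so it extends to the lattice by distributivity. The axioms of [1, Sections 2–4] hold, as do (H1) and (H3). But the built command $\Omega\parallel1=z$ is not canonical, since only $0$, $1$ and $\Omega$ are.

## References

1. I. J. Hayes, R. J. Colvin, L. A. Meinicke, K. Winter, A. Velykis. *An algebra of synchronous atomic steps.* FM 2016. arXiv:1609.00118.
2. I. J. Hayes, L. A. Meinicke, K. Winter, R. J. Colvin. *A synchronous program algebra: a basis for reasoning about shared-memory and event-based concurrency.* Formal Aspects of Computing 31 (2019). arXiv:1710.03352.
3. L. A. Meinicke, I. J. Hayes. *Reasoning about distributive laws in a concurrent refinement algebra.* arXiv:2403.13425 (2024).
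4. I. J. Hayes, L. A. Meinicke, N. Evangelou-Oost. *Restructuring a concurrent refinement algebra.* arXiv:2405.05690 (2024).
5. I. J. Hayes, L. A. Meinicke. *Distributive laws for parallel composition in rely-guarantee concurrency.* arXiv:2607.17536 (2026).
6. J. A. Brzozowski. *Derivatives of regular expressions.* Journal of the ACM 11 (1964).
7. C. Prisacariu. *Synchronous Kleene algebra.* Journal of Logic and Algebraic Programming 79 (2010).
8. J. Wagemaker, M. Bonsangue, T. Kappé, J. Rot, A. Silva. *Completeness and incompleteness of synchronous Kleene algebra.* arXiv:1905.08554 (2019).
9. S. Smolka, N. Foster, J. Hsu, T. Kappé, D. Kozen, A. Silva. *Guarded Kleene algebra with tests: verification of uninterpreted programs in nearly linear time.* arXiv:1907.05920 (2019).
10. A. Tarski. *A lattice-theoretical fixpoint theorem and its applications.* Pacific Journal of Mathematics 5 (1955).
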